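\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\add}{{\rm Add}}
\newcommand{\coll}{{\rm Coll}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\FC}{{\mathbb C}}
\newcommand{\FP}{{\mathbb P}}
\newcommand{\FQ}{{\mathbb Q}}
\newcommand{\FR}{{\mathbb R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\ov}{\overline}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Main Theorem \ref{Main}}

\title{Few Measures from Many Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Apter, Cummings and
Hamkins that any measurable cardinal $\kappa$ can be forced to carry
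exactly $\kappa^+$ normal measures, with no change to the class of
measurable cardinals. Adding $(2^\omega)^+$ Cohen reals, rather than
one, lets a short counting argument take the place of the gap forcing
theorem. Only textbook facts are assumed.
\end{abstract}

\section{Introduction and Preliminaries}

The number of normal measures on a measurable cardinal $\kappa$ varies
widely from one model of set theory to another. It is $1$ in $L[U]$, by
Kunen \cite{Ku}, and it is $2^{2^\kappa}$ in the forcing extension of
Kunen and Paris \cite{KP}. Mitchell \cite{Mi} and Baldwin \cite{Ba}
obtained intermediate values in inner models, from stronger hypotheses.
In response to a question of Baldwin, Apter, Cummings and Hamkins
\cite{ACH} proved the following.

\begin{maintheorem}\label{Main}
Let $\kappa$ be measurable. Then some forcing extension has the same
measurable cardinals as $V$ and has exactly $\kappa^+$ normal measures
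on $\kappa$.
\end{maintheorem}

Their proof produces many normal measures by a reverse Easton iteration,
adds a Cohen real, and collapses $2^{2^\kappa}$ to $\kappa^+$. The
difficulty is to see that the collapse adds no normal measures, and that
no step creates a measurable cardinal. For this they invoke Hamkins's gap
forcing theorem \cite{H1}, in the general form of \cite{H2}, which shows
that the ultrapower embeddings of such extensions restrict to classes of
the ground model.

Friedman and Magidor \cite{FM} later obtained every number of normal
measures from $1$ to $\kappa^{++}$ by forcing over $L[U]$. Kaplan
\cite{Ka} found a much simpler construction, which works over any ground
model and splits each normal measure into a prescribed number
$\tau\le\kappa^+$ of lifts. It gives exactly $\kappa^+$ normal measures
if the ground model has at most that many. His argument, like its
development in \cite{AKP}, uses fusion for nonstationary supports and
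again relies on the gap forcing theorem.

The purpose of this note is to prove Theorem \ref{Main}, over an
arbitrary ground model, without gap forcing, the approximation property,
transfinite iterations, fusion or inner model theory. The idea is that
countably many ground model sets divide the ordinals into at most
$(2^\omega)^V$ pieces, however many reals have been added. A name for a
new measure in a countably closed forcing would give one piece for every
real. So after enough Cohen reals there is no such name. This is Lemma
\ref{Few}, and its proof involves no elementary embeddings.

Several ingredients come from earlier work. The plan of following small
forcing by a collapse is that of \cite{ACH}, where the central
observation is credited to Cummings. The tree of conditions in Lemma
\ref{Few} is the device from Silver's lemma that closed forcing adds no
branches to thin trees \cite{Si}. Related splitting arguments underlie
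the gap forcing theorem itself and occur in the theory of cut and choose
games \cite[Section 2]{HSTW}. Gitik and Kaplan \cite{GK} give a different
criterion, in terms of fresh sets, for a measure to restrict to the
ground model. Lemma \ref{Many}, which supplies the lower bound, is the
product argument of Kunen and Paris \cite{KP}, arranged so that the GCH
is not needed. Our contribution is the observation that, once the
continuum has been enlarged, Silver's count does all the work for which
\cite{ACH} uses gap forcing.

We fix some terminology. A {\em measure} on an uncountable cardinal
$\delta$ is a nonprincipal $\delta$-complete ultrafilter on $\delta$. A
partial ordering is {\em ${\le}\delta$-closed} if every descending
sequence of length less than $\delta^+$ has a lower bound; such forcing
adds no $\delta$-sequences of ground model elements. The collapse
$\coll(\delta^+,\theta)$ consists of the partial functions from
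$\delta^+$ to $\theta$ of size at most $\delta$, and is
${\le}\delta$-closed. We write
\[ \FC=\add(\omega,(2^\omega)^+) \]
for the forcing that adds $(2^\omega)^+$ Cohen reals, computed in the
model over which it is used. Since $\FC$ is c.c.c., it preserves
cardinals, and every countable set of ground model elements in the
extension is contained in a countable set of the ground model.

Besides the product lemma and the basic properties of normal ultrapowers,
for which see \cite{J}, we use three standard facts.

\begin{enumerate}
\item {\em The L\'evy--Solovay theorem} \cite{LS}. After forcing of size
less than $\delta$, the cardinal $\delta$ is measurable if and only if it
was measurable before. Its normal measures in the extension are exactly
the filters generated by its normal measures in the ground model.

\item {\em Easton's lemma} \cite[Lemma 15.19]{J}. If $|\FP|\le\delta$,
$\FQ$ is ${\le}\delta$-closed, and $G\times H$ is $V$-generic for
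$\FP\times\FQ$, then every $\delta$-sequence of ordinals in
$V[G\times H]$ lies in $V[G]$. In particular, $\delta^+$ is preserved.

\item {\em The lifting criterion} \cite[Proposition 9.1]{C}. If
$j:V\to M$ is elementary, $G$ is $V$-generic for $\FP$, and $G^*$ is
$M$-generic for $j(\FP)$ with $j[G]\subseteq G^*$, then
$\tau_G\mapsto j(\tau)_{G^*}$ is an elementary embedding of $V[G]$ into
$M[G^*]$ which extends $j$ and sends $G$ to $G^*$.
\end{enumerate}

\section{Counting the Measures on a Measurable Cardinal}

We begin with the lemma that replaces the gap forcing theorem.

\begin{lemma}\label{Few}
Let $c$ be $V$-generic for $\FC$, and let $G$ be $V[c]$-generic for a
forcing that is countably closed in $V[c]$. Suppose that in $V[c][G]$,
$\U$ is an ultrafilter on an ordinal $\lambda$ which is closed under
intersections of $2^\omega$ many sets. Then $\U\cap V[c]\in V[c]$.
Consequently, every measurable cardinal of $V[c][G]$ is measurable in
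$V$.
\end{lemma}

\begin{proof}
Let ${\mathcal A}=P(\lambda)^V$. We first show that
$\U\cap{\mathcal A}\in V[c]$. Suppose not, and work in $V[c]$. Fix a
condition $q_\emptyset$ forcing that $\dot\U$ is a countably complete
ultrafilter on $\lambda$ with $\dot\U\cap{\mathcal A}\notin V[c]$. No
$q\le q_\emptyset$ decides all the statements ``$A\in\dot\U$'' for
$A\in{\mathcal A}$, since it would then determine
$\dot\U\cap{\mathcal A}$. So by recursion on $s\in2^{<\omega}$, we may
choose conditions $q_{s0},q_{s1}\le q_s$ and complementary sets
$A_{s0},A_{s1}\in{\mathcal A}$ such that
\[ q_{si}\forces A_{si}\in\dot\U\qquad(i=0,1). \]
For each $x:\omega\to2$ in $V[c]$, the conditions $q_{x\restrict n}$ have
a lower bound, which forces $\bigcap_{n\ge1}A_{x\restrict n}\in\dot\U$.
This intersection is therefore nonempty; choose a point $\xi_x$ in it.

By the c.c.c., all the sets $A_{si}$ belong to one family
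$F\subseteq{\mathcal A}$ which lies in $V$ and is countable there. Put
\[ t(x)=\{A\in F\mid \xi_x\in A\}. \]
Each $t(x)$ lies in $V$, being defined from $F$ and an ordinal. If
$x\ne y$, say $x$ extends $s0$ and $y$ extends $s1$, then $A_{s0}$
belongs to $t(x)$ and not to $t(y)$. Thus $t$ injects the reals of $V[c]$
into $P(F)^V$, a set of size at most $(2^\omega)^V$. This is impossible,
because $\FC$ preserves cardinals and adds more reals than that.

Now let $X=\dot X_c$ be any subset of $\lambda$ in $V[c]$. It is the
union, over $p\in c$, of the sets
$\{\xi<\lambda\mid p\forces\xi\in\dot X\}$, each of which is in
${\mathcal A}$. In $V[c][G]$ we have $|\FC|\le2^\omega$, as the Cohen
reals are distinct. By the completeness of $\U$, then, $X\in\U$ if and
only if $X$ includes a member of $\U\cap{\mathcal A}$. Hence
$\U\cap V[c]\in V[c]$.

Finally, if $\U$ is a measure on $\lambda$ in $V[c][G]$, then
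$|\FC|\le2^\omega<\lambda$ there, so the above applies and $\U\cap V[c]$
is a measure on $\lambda$ in $V[c]$. By the L\'evy--Solovay theorem,
$\lambda$ is measurable in $V$.
\end{proof}

Next we arrange that there are enough normal measures.

\begin{lemma}\label{Many}
If $\kappa$ is measurable, then there is a countably closed forcing $\FP$
which preserves every measurable cardinal and forces that $\kappa$
carries at least $\kappa^+$ normal measures.
\end{lemma}

\begin{proof}
Let $\FP$ be the Easton product of the orderings
$\coll(\alpha^+,2^\alpha)$ for inaccessible $\alpha\le\kappa$. That is, a
condition is a function $p$ on a set of inaccessibles $\alpha\le\kappa$,
with $p(\alpha)\in\coll(\alpha^+,2^\alpha)$, such that
$\dom(p)\cap\gamma$ is bounded in $\gamma$ for every inaccessible
$\gamma$. The ordering is coordinatewise. For inaccessible
$\delta\le\kappa$, separating the coordinates below $\delta$ from the
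rest gives $\FP\cong\FP_\delta\times\FP^\delta$, where
$\FP_\delta\subseteq V_\delta$ and $\FP^\delta$ is ${\le}\delta$-closed.
Taking $\delta$ least shows that $\FP$ is countably closed. Since
$|\FP|=2^\kappa$, the measurable cardinals above $\kappa$ are preserved.

Let $G$ be $V$-generic for $\FP$, let $\delta\le\kappa$ be measurable in
$V$, and write $G=G_\delta\times G^\delta$. By Easton's lemma, $\delta^+$
is preserved. Both remaining assertions follow if we find $\delta^+$
normal measures on $\delta$ in $V[G]$.

In $V$, let $j:V\to M$ be the ultrapower by a normal measure on $\delta$.
Factoring at $\delta$ in $M$, we identify $j(\FP_\delta)$ with
$\FP_\delta\times\FR$, so that $j(p)=(p,\emptyset)$ for $p\in\FP_\delta$.
The ordering $\FR$ is ${\le}\delta$-closed in $M$, and hence in $V$,
since $M$ is closed under $\delta$-sequences. Each subset of $\FR$ in $M$
is represented by a function from $\delta$ to $P(\FP_\delta)$, so $M$
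contains at most $2^\delta$ dense subsets of $\FR$, as counted in $V$.
Also, $\FR$ has pairwise incompatible conditions $r_\eta$ for
$\eta<\delta^+=(\delta^+)^M$: let $r_\eta$ say that the collapsing
function at coordinate $\delta$ sends $0$ to $\eta$.

In $V[G^\delta]$, the ordering $\FR$ is still ${\le}\delta$-closed, and
$(2^\delta)^V$ has size $\delta^+$. There we can meet the dense sets of
$M$ one at a time, along a descending $\delta^+$-sequence starting from
$r_\eta$. This gives, for each $\eta<\delta^+$, an $M$-generic filter
$K_\eta\subseteq\FR$ containing $r_\eta$. Since $G_\delta$ is generic
over $V[G^\delta]\supseteq M[K_\eta]$, the product
$G_\delta\times K_\eta$ is $M$-generic. So in $V[G]$, the embedding $j$
lifts to $j_\eta:V[G_\delta]\to M[G_\delta\times K_\eta]$. Let
\[ \U_\eta=\{X\in P(\delta)^{V[G_\delta]}\mid\delta\in j_\eta(X)\}. \]
By Easton's lemma, $V[G]$ and $V[G_\delta]$ have the same subsets of
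$\delta$ and the same $\delta$-sequences of such subsets. Hence $\U_\eta$
is a normal measure on $\delta$ in $V[G]$.

To see that these measures are distinct, choose
$f_\eta:\delta\to\FP_\delta$ in $V$ with
$j(f_\eta)(\delta)=(\emptyset,r_\eta)$. Then
\[ \{\alpha<\delta\mid f_\eta(\alpha)\in G_\delta\}\in\U_\zeta
   \iff r_\eta\in K_\zeta\iff\eta=\zeta. \qedhere \]
\end{proof}

The two lemmas now combine to give the theorem.

\begin{mainagain}
Let $\kappa$ be measurable. Then some forcing extension has the same
measurable cardinals as $V$ and has exactly $\kappa^+$ normal measures
on $\kappa$.
\end{mainagain}

\begin{proof}
Force with $\FC$, and then with the ordering of Lemma \ref{Many} as
defined in that extension. Call the result $\ov V$. No measurable
cardinal is destroyed, by the L\'evy--Solovay theorem and Lemma
\ref{Many}, and none is created, by Lemma \ref{Few}. In $\ov V$ there are
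at least $\kappa^+$ normal measures on $\kappa$.

Let $c$ be $\ov V$-generic for $\FC$ as computed in $\ov V$. By the
L\'evy--Solovay theorem, the measurable cardinals are again unchanged,
and in $\ov V[c]$ the set $N$ of normal measures on $\kappa$ satisfies
$\kappa^+\le|N|\le2^{2^\kappa}$. Let $H$ be $\ov V[c]$-generic for
$\coll(\kappa^+,2^{2^\kappa})$ as computed in $\ov V[c]$. We claim that
$\ov V[c][H]$ is the desired model.

The collapse adds no $\kappa$-sequences, so it preserves $\kappa^+$, and
every normal measure on a cardinal $\delta\le\kappa$ remains one. It has
size $2^{2^\kappa}$, so it preserves the measurable cardinals above
$\kappa$. By Lemma \ref{Few}, applied over $\ov V$, it creates no
measurable cardinals. If $\U$ is a normal measure on $\kappa$ in
$\ov V[c][H]$, then $\U\subseteq\ov V[c]$, so the same lemma gives
$\U\in\ov V[c]$, and therefore $\U\in N$. Thus the set of normal measures
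on $\kappa$ in $\ov V[c][H]$ is precisely $N$, which now has size
$\kappa^+$.
\end{proof}

Since the measurable cardinals do not change, taking $\kappa$ to be the
least of them recovers the answer to Baldwin's question given in
\cite{ACH}.

\begin{corollary}
If there is a measurable cardinal, then in some forcing extension the
least measurable cardinal $\kappa$ carries exactly $\kappa^+$ normal
measures.
\end{corollary}

The price of the simpler argument is that we add many Cohen reals, and do
so twice, so that CH fails in our model. If CH is wanted, one can finish
by forcing with $\coll(\omega_1,2^\omega)$. By the L\'evy--Solovay
theorem, this changes neither the measurable cardinals nor the number of
normal measures on $\kappa$.

\section{Counting the Measures on Higher Cardinals}

Lemma \ref{Few} does not mention normality or fineness. It therefore also
gives, in a single statement, the upper bound of $\lambda^+$ on the
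number of $\lambda$ supercompactness and $\lambda$ strong compactness
measures obtained in \cite[Section 3]{ACH}.

\begin{theorem}
Let $\kappa$ be measurable, and let $\lambda\ge\kappa$ satisfy
$\lambda^{<\kappa}=\lambda$. Let $V[c][H]$ be obtained by forcing with
$\FC$ and then with $\coll(\lambda^+,2^{2^\lambda})^{V[c]}$. Then $V[c]$
and $V[c][H]$ have the same $\kappa$-complete ultrafilters on
$P_\kappa(\lambda)$, and in $V[c][H]$ there are at most $\lambda^+$ of
them.
\end{theorem}

\begin{proof}
Since $\FC$ is c.c.c.\ and of size less than $\kappa$, the set
$P_\kappa(\lambda)$ of $V[c]$ has size $\lambda$. The collapse adds no
$\lambda$-sequences, so this set and its power set are unchanged, and the
$\kappa$-complete ultrafilters on it in $V[c]$ remain such. Conversely,
$2^\omega<\kappa$ in $V[c][H]$. Transferring along a bijection with
$\lambda$ in $V[c]$, we see from Lemma \ref{Few} that every
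$\kappa$-complete ultrafilter on $P_\kappa(\lambda)$ in $V[c][H]$ belongs
to $V[c]$. There are at most $(2^{2^\lambda})^{V[c]}$ of these, and that
ordinal has size $\lambda^+$ in $V[c][H]$.
\end{proof}

Like the argument of \cite{ACH}, ours reduces the number of normal
measures only by collapsing it, and so does not reach prescribed values
below $\kappa^+$. For those, we refer the reader to \cite{FM} and
\cite{Ka}.

\end{document}
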